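\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\textup{i}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Mixed problem for the MB equations with arbitrary data]
{Linearization of the mixed problem for the Maxwell-Bloch equations with arbitrary data and line shape, and the final state of the medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
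Kotlyarov reduced the mixed problem for the Maxwell-Bloch (MB) equations to a matrix Riemann-Hilbert (RH) problem, assuming smooth decaying data, a regular spectral line, and conditions on the zeros of the spectral functions. We remove all these assumptions. For any finite measure as the line shape, any locally integrable initial and boundary fields, and any initial state of the atoms, the mixed problem has a unique global solution, and this solution is given by a uniquely solvable RH problem on two parallel lines. We then show that the medium has a limit as $t\to\infty$, in the mean, whenever the input pulse has spectral functions, in particular for all pulses in $L^1+L^2$. One formula gives the final inversion for all line shapes. On the singular part of the line the polarization always disappears. As applications we find the energy transmitted by an attenuator or an amplifier for every pulse of finite energy, and a necessary and sufficient condition for such a pulse to bring a sharp-line amplifier to the ground state. There are nonzero pulses which fail to do so, and pulses without solitons which carry a fixed amount of energy through an attenuator of any length.
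\end{abstract}
\maketitle

\section{Introduction}

The propagation of a light pulse through a medium of two-level atoms is described by the Maxwell-Bloch (MB) equations
\be\label{MB}
\E_t+\E_x=\langle\rho\rangle,\qquad
\rho_t+2\ii\la\rho=\N\E,\qquad
\N_t=-\tfrac12(\E^*\rho+\E\rho^*).
\ee
The field envelope is $\E(t,x)$. The polarization $\rho(t,x,\la)$ and the real inversion $\N(t,x,\la)$ refer to atoms with detuning $\la$, and $\langle\rho\rangle=\int\rho\,dn(\la)$. In this paper the line shape $n$ is an arbitrary finite positive Borel measure on $\R$, of mass $m$. We write its Lebesgue decomposition as
\[
dn=n'(\la)\,d\la+dn_s .
\]
The sharp line is $n=\delta_0$. A signed weight is reduced to a positive one by moving its sign into $\rho$ and $\N$. Thus an attenuator starts from $\N=-1$ and an amplifier from $\N=1$.

The mixed problem is posed for $t,x\ge0$ with the conditions
\be\label{data}
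\E(0,x)=\E_0(x),\quad \rho(0,x,\la)=\rho_0(x,\la),\quad
\N(0,x,\la)=\N_0(x,\la),\quad \E(t,0)=\E_{in}(t).
\ee
Our only standing assumption is that the data are Borel functions with
\be\label{class}
\E_0,\ \E_{in}\in L^1_{loc}[0,\infty),\qquad \N_0^2+|\rho_0|^2\le1 .
\ee
A medium of finite length is included by extending the data by zero.

The system \eqref{MB} is the compatibility condition of the Ablowitz-Kaup-Newell-Segur (AKNS) equations
\begin{align}
W_t&=UW, & U(t,x,z)&=-\ii z\sigma_3-H(t,x),\label{teq}\\
W_x&=VW, & V(t,x,z)&=\ii z\sigma_3+H(t,x)-\ii G(t,x,z),\label{xeq}
\end{align}
where $\sigma_3=\operatorname{diag}(1,-1)$, $z\notin\R$ and
\[
H=\frac12\begin{pmatrix}0&\E\\-\E^*&0\end{pmatrix},\qquad
F=\begin{pmatrix}\N&\rho\\ \rho^*&-\N\end{pmatrix},\qquad
G=\frac14\int\frac{F(t,x,s)}{s-z}\,dn(s).
\]
The last two equations in \eqref{MB} read $F_t=[U(t,x,\la),F]$. We put $F_0=F|_{t=0}$.

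The inverse scattering transform for \eqref{MB} goes back to Ablowitz, Kaup and Newell \cite{AKN}. Amplification and superfluorescence were studied with it in \cite{Za,GZM}. Kotlyarov \cite[Theorem 4.1]{K} associated a Riemann-Hilbert (RH) problem with a given smooth solution of the mixed problem. He assumed a H\"older density $n$ of one sign, fast decay of $n$ and of the data, and conditions on the zeros of the spectral functions. He also showed that more general RH problems generate solutions of \eqref{MB}, without identifying their initial and boundary values.

Later papers treat particular classes of data. Filipkovska \cite{Fil} solved the problem for an attenuator with a harmonic input. Kotlyarov and Minakov \cite{KM} solved it for the sharp-line amplifier with $(1+t)\E_{in}\in L^1$, and found asymptotics near and inside the light cone under further spectral assumptions. Biondini, Prinari and Zhang \cite{BPZ} proved well-posedness on the whole $t$-line for the Lorentzian line shape and pulses in a weighted Sobolev space. In that setting they also expressed the final state through the reflection coefficient. Li and Miller \cite{LM} studied the sharp line as $t\to\infty$, for Schwartz pulses without eigenvalues or spectral singularities. They gave a sufficient condition, in terms of the Taylor coefficients of the reflection coefficient at $z=0$, for the amplifier to decay to the ground state.

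Our first goal is to linearize the mixed problem under \eqref{class} alone (Theorem \ref{thmRH}). All the data enter the RH problem through one vector,
\[
v(x,z)=w(x,z)\begin{pmatrix}B(z)\\A(z)\end{pmatrix}.
\]
Here $w$ is the fundamental solution of \eqref{xeq} at $t=0$, and $A,B$ are the spectral functions of the input, truncated if necessary.

Our second goal is to read off from $v$ the state in which the medium is left. Theorem \ref{thmfinal} states that, whenever $A$ and $B$ exist, $\N(t,x,\la)$ converges in the mean to the function $\N_\infty$ determined by
\[
\log|v(x,\la+\ii\ep)|\,d\la\ \longrightarrow\ -\frac\pi4\Big(\int_0^x\N_\infty(\xi,\la)\,d\xi\Big)dn(\la),\qquad\ep\downarrow0 .
\]
It also states that $\rho\to0$ on the singular part of the line. There is no condition on $n$, $F_0$, $\E_0$, the eigenvalues or the spectral singularities. In Section \ref{secappl} we evaluate this formula for the attenuator, the amplifier and superfluorescence. The answers involve the singular inner factors of $A$ and $B$. Our limits are limits in the mean and come with no rate, so they do not replace the pointwise expansions of \cite{LM,KM} for the pulses considered there.

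Several ideas are borrowed. Moving the contour away from the spectrum is due to Zhou \cite{Zh} and is used in \cite{K,LM}. The linear-fractional evolution of a Weyl function is the basis of Sakhnovich's method for mixed problems \cite{Sa}. Section \ref{secspec} is a continuous counterpart of the half-line theory of the $SU(2)$ nonlinear Fourier series \cite{Ts,AMT}. Lemma \ref{lemsing} is akin to the recovery of the length of a path from its hyperbolic development, begun by Hambly and Lyons \cite{HL}; see \cite{Me} for recent work.

We write $z=\la+\ii\nu$. The symbols $*$ and $\dag$ denote complex and Hermitian conjugation, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, $e_1,e_2$ is the standard basis of $\C^2$, and $\sigma_2$ is the second Pauli matrix. Measures converge \emph{vaguely} if their integrals against continuous functions of compact support converge.

\section{Global solution and compatible solutions of the AKNS equations}

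For a locally integrable potential $\E(t)$, let $\Psi(t,z)$ solve \eqref{teq} with $\Psi(0,z)=I$. It is entire in $z$ and
\be\label{sym}
\det\Psi=1,\qquad \Psi(t,z)=\sigma_2\Psi^*(t,z^*)\sigma_2,\qquad\|\Psi(t,z)\|\le e^{|\nu|t}.
\ee
In particular $\Psi(t,\la)\in SU(2)$. Summing the Neumann series gives $\Psi=e^{-\ii zt\sigma_3}+\int_{-t}^tK(s)e^{\ii zs}ds$ with $K\in L^1$. By the Riemann-Lebesgue lemma,
\be\label{large}
\Psi(t,z)=e^{-\ii zt\sigma_3}+o(e^{|\nu|t}),\qquad z\to\infty\ \text{ in }\C .
\ee
The same holds with any other starting time. For the potential $\E(\cdot,x)$ we write $\Psi(t,x,z)$.

Put $\E_b(\tau)=\E_{in}(\tau)$ for $\tau\ge0$ and $\E_b(\tau)=\E_0(-\tau)$ for $\tau<0$. By a \emph{solution of the mixed problem} we mean a Borel pair $\E,F$, with $\E(\cdot,x)\in L^1_{loc}$ for each $x$, which satisfies \eqref{MB}, \eqref{data} in integrated form:
\begin{align}
F(t,x,\la)&=\Psi(t,x,\la)F_0(x,\la)\Psi^\dag(t,x,\la),\label{F}\\
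\E(t,x)&=\E_b(t-x)+\int_{\max(x-t,0)}^x\langle\rho\rangle(t-x+\xi,\xi)\,d\xi .\label{Eint}
\end{align}

\begin{lem}\label{lemexist}
The mixed problem has exactly one solution, on the quarter plane and on each strip $0\le x\le L$. The function $\E(t,x)-\E_b(t-x)$ is continuous.
\end{lem}
\begin{proof}
Write $\E=\E_b(t-x)+q$. By \eqref{F}, $\langle\rho\rangle$ is bounded by $m$ and continuous in $t$. So for any solution $q$ is continuous and $|q|\le mt$. Conversely, given such a $q$, define $F$ by \eqref{F} and let $\Gamma q$ be the integral in \eqref{Eint}. It is again continuous and bounded by $mt$.

For two such functions let $\Delta(t)$ be the supremum of $|q-\tilde q|$ over all $x$ and all times up to $t$. Duhamel's formula and unitarity give $\|F-\tilde F\|\le\int_0^t\Delta$. Hence
\[
|\Gamma q-\Gamma\tilde q|(t,x)\le m\int_0^t\!\int_0^s\Delta(s')\,ds'\,ds .
\]
The $k$-th iterates therefore differ by at most $2mt\,(mt^2)^k/(2k)!$, and $\Gamma$ has a unique fixed point.
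\end{proof}

For $z\notin\R$ and $\tau\ge0$ define $w(x,z)$ and $X(\tau,x,z)$ by
\[
w_x=V(0,x,z)w,\quad w(0,z)=I;\qquad X_x=-\ii G(\tau+x,x,z)X,\quad X(\tau,0,z)=I .
\]
Both are analytic in $z$ and have determinant $1$. The matrix $w$ depends only on the initial data. The matrix $X$ depends on the solution, but $\|F\|\le1$ gives a bound which is uniform in $\tau$:
\be\label{Xbound}
\|X^{\pm1}-I\|\le e^{x\gamma(z)}-1,\qquad\gamma(z)=\frac14\int\frac{dn(s)}{|s-z|}.
\ee
By dominated convergence, $\gamma(z)\to0$ as $z\to\infty$ in any half-plane $\nu\ge\kappa>0$.

\begin{lem}\label{lemcomp}
For $\tau,x\ge0$ and $z\notin\R$,
\be\label{comp}
\Psi(\tau+x,x,z)\,w(x,z)=X(\tau,x,z)\,\Psi(\tau,0,z).
\ee
\end{lem}
\begin{proof}
Fix $z$, $\tau$ and $L$, and let $0\le x\le L$. For $-L\le s\le\tau$ put
\[
\hat\E(s,x)=\E_b(s)+\int_0^x\mathbf 1_{\{s+\xi>0\}}\langle\rho\rangle(s+\xi,\xi)\,d\xi .
\]
This equals $\E(s+x,x)$ for $s\ge-x$ and $\E_b(s)$ for $s<-x$. Let $P(x)$ be the transition matrix of \eqref{teq} from $-L$ to $\tau$ for the potential $\hat\E(\cdot,x)$. Let $R(x)$ be the transition matrix from $-L$ to $-x$ for the potential $\E_b$. Then $P=\Psi(\tau+x,x)R$ and $R'=-U(0,x)R$.

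The difference quotients of $\hat\E$ in $x$ are bounded by $m$, and for almost every $x$ they converge for almost every $s$. By Duhamel's formula $P$ is Lipschitz, and almost everywhere
\[
P'=-\Psi(\tau+x,x)\int_0^{\tau+x}\Psi^{-1}(t,x)\,\tfrac14\langle[\sigma_3,F]\rangle(t,x)\,\Psi(t,x)\,dt\;R .
\]
Since $F_t=[U(s),F]$ at detuning $s$, and $U(s)-U(z)=-\ii(s-z)\sigma_3$, we have
\[
G_t-[U(z),G]=-\tfrac\ii4\langle[\sigma_3,F]\rangle .
\]
So the integrand equals $\ii(\Psi^{-1}G\Psi)_t$, and
\[
P'=-\ii G(\tau+x,x)P+\ii\Psi(\tau+x,x)G(0,x)R .
\]
Also $(R^{-1}w)'=R^{-1}(U+V)(0,x)w=-\ii R^{-1}G(0,x)w$. Hence $Z=PR^{-1}w$, which is the left side of \eqref{comp}, satisfies $Z'=-\ii G(\tau+x,x)Z$ and $Z(0)=\Psi(\tau,0)$.
\end{proof}

\section{Jost solutions and spectral functions}\label{secspec}

In this section $\E(t)$ is any locally integrable potential. A vector $e^{\ii zt}y$ solves \eqref{teq} if and only if
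\be\label{yeq}
\partial_ty_1=-2\ii zy_1-\tfrac12\E y_2,\qquad\partial_ty_2=\tfrac12\E^*y_1 .
\ee
It follows that $\partial_t|y|^2=4\nu|y_1|^2$. Therefore
\be\label{mono}
|y(s)|\le|y(t)|\le e^{2\nu(t-s)}|y(s)|,\qquad s\le t,\quad\nu\ge0 .
\ee
Let $j^T(t,z)$ be the solution of \eqref{yeq} with $j^T(T,z)=e_2$. For $t\le T$ and $\nu\ge0$ we have $|j^T|\le1$, and \eqref{large} shows that $j^T(t,z)\to e_2$ as $z\to\infty$. On the real axis,
\be\label{S}
S(T,\la):=e^{\ii\la T\sigma_3}\Psi(T,\la)=\begin{pmatrix}a_T&-b_T\\b_T^*&a_T^*\end{pmatrix},
\qquad\begin{pmatrix}b_T\\a_T\end{pmatrix}=j^T(0,\la).
\ee

Let $d\omega=d\la/(\pi(1+\la^2))$. We call $\E$ \emph{admissible} if $S(T,\cdot)$ converges in $\omega$-measure as $T\to\infty$. Since $S$ is the evolution matrix of an atom with the free rotation removed, this says that atoms driven by $\E$ settle down. A \emph{Jost column} is a solution $j(t,z)$ of \eqref{yeq}, analytic in $z\in\C_+$, such that $j(t,z)\to e_2$ as $t\to\infty$ for each $z$. The entries of $j(0,z)=(b(z),a(z))^{\top}$ are the \emph{spectral functions}.

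\begin{lem}\label{lemjost}
A potential is admissible if and only if it has a Jost column. The column is unique and has the following properties.
\begin{enumerate}[\rm(a)]
\item $0<|j|\le1$ in $\C_+$, and $|a|^2+|b|^2=1$ almost everywhere on $\R$.
\item $(b_T,a_T)\to(b,a)$ in $L^2(\omega)$.
\item $\int\big|\log|j(0,\la+\ii\ep)|\big|\,d\omega(\la)\to0$ as $\ep\downarrow0$.
\item $e^{\ii\la h\sigma_3}\Psi(t+h,\la)\Psi^{-1}(t,\la)\to I$ as $t\to\infty$, for every $h\ge0$ and every $\la\in\R$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y(t,z)$ be a solution of \eqref{yeq} which is analytic in $\C_+$ with $|y|\le1$. Its boundary values solve \eqref{yeq} too. By \eqref{mono} with $\nu=0$ and the Poisson formula,
\be\label{poisson}
\int|y(0,\la)-j^t(0,\la)|^2d\omega=\int|y(t,\la)-e_2|^2d\omega\le2\Re(1-y_2(t,\ii)).
\ee
Suppose that a Jost column exists. Then \eqref{mono} gives $0<|j|\le1$, and \eqref{poisson} with $y=j$ gives (b). This implies admissibility, uniqueness and the rest of (a).

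Conversely, let $\E$ be admissible. Then $j^T(0,\cdot)$ converges in $L^2(\omega)$, and hence in $\C_+$. So $j^T(t,z)$ converges to an analytic solution $j$ with $|j|\le1$. The equality in \eqref{poisson} shows that $j(t,\cdot)\to e_2$ in $L^2(\omega)$, and hence in $\C_+$.

To prove (c), apply the Poisson inequality in the half-plane $\nu>\ep$ to the nonpositive subharmonic function $\log|j(t,z)|$. Together with \eqref{mono} it gives, for $\ep\le1/2$,
\[
-\int\log|j(0,\la+\ii\ep)|\,d\omega\le2\ep t-2\log|j(t,\ii)| .
\]
Let $\ep\to0$ and then $t\to\infty$.

Finally, $|j^{t+h}(t,z)-j(t,z)|\le|e_2-j(t+h,z)|$ in $\C_+$, so $j^{t+h}(t,z)\to e_2$ there. These entire functions are bounded by $e^{2|\nu|h}$. By Vitali's theorem they converge to $e_2$ in the whole plane. By \eqref{S}, with starting time $t$, this is (d).
\end{proof}

\begin{lem}\label{lemW}
Suppose that
\be\label{W}
\sum_{k\ge0}\Big(\int_k^{k+1}|\E|\,dt\Big)^2<\infty ,
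\ee
which holds for all $\E\in L^1+L^2$. Then $\E$ is admissible, and $j(t,z)\to e_2$ as $z\to\infty$ in each half-plane $\nu\ge\kappa>0$. If $\E\in L^2$, then
\be\label{trace0}
|1-a(z)|\le\frac{\|\E\|_{L^2}^2}{8\nu},\qquad\lim_{\nu\to\infty}8\nu\,(1-a(\ii\nu))=\|\E\|_{L^2}^2 .
\ee
\end{lem}
\begin{proof}
Integrating \eqref{yeq} gives
\be\label{volt}
1-j_2^T(t,z)=\frac14\int_t^T\!\!\int_s^T\E^*(s)\E(u)e^{2\ii z(u-s)}j_2^T(u,z)\,du\,ds .
\ee
By \eqref{W} and Young's inequality, the right side tends to $0$ as $t\to\infty$, uniformly in $T\ge t$ and $\nu\ge\kappa$. For $s\le t\le T$,
\[
|j^T(s,z)-j^t(s,z)|^2\le|j^T(t,z)-e_2|^2\le2|1-j_2^T(t,z)| .
\]
So $j^T(s,\cdot)$ converges uniformly in $\nu\ge\kappa$. The limit is a Jost column and inherits the limit $e_2$ at $z=\infty$.

If $\E\in L^2$, then \eqref{volt} holds with $T=\infty$ and gives $|1-j_2(t,z)|\le\|\E\|^2_{L^2}/(8\nu)$ for all $t$. The limit in \eqref{trace0} follows because $2\nu e^{-2\nu s}\mathbf 1_{\{s>0\}}$ is an approximate identity in $L^2$.
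\end{proof}

We shall use three classical facts about an analytic function $f\not\equiv0$ with $|f|\le1$ in $\C_+$; see \cite[Chapter II]{Ga} and \cite[Chapter 1]{dB}. First, if $z_k$ are its zeros, there are a number $\alpha\ge0$ and a positive singular measure $\mu_f$ such that
\be\label{canon}
\log|f(z)|=-\alpha\nu+\sum_k\log\Big|\frac{z-z_k}{z-z_k^*}\Big|+\frac\nu\pi\int\frac{\log|f(s)|\,ds-d\mu_f(s)}{|s-z|^2}.
\ee
Second, as $\ep\downarrow0$,
\be\label{vague}
\log|f(\la+\ii\ep)|\,d\la\to\log|f(\la)|\,d\la-d\mu_f\quad\text{vaguely}.
\ee
Third, the formula for the mean type, in the variable $-1/z$, reads
\be\label{atom}
\mu_f(\{0\})=-\pi\limsup_{\ep\downarrow0}\ep\log|f(\ii\ep)| .
\ee

\section{Matrix Riemann-Hilbert problem}

Let $j_{in}^T$ be the column $j^T$ for the potential $\E_{in}$, where $0\le T<\infty$ is arbitrary. If $\E_{in}$ satisfies \eqref{W}, we also allow $T=\infty$, and then $j_{in}^T$ is the Jost column. Put
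\[
v^T(x,z)=w(x,z)\,j_{in}^T(0,z),\qquad z\in\C_+ .
\]
This vector is found from the data by solving two linear ordinary differential equations. The vector
\be\label{ydef}
y(t,x,z)=e^{-\ii z(t-x)}\Psi(t,x,z)v^T(x,z)
\ee
solves \eqref{yeq} with the potential $\E(\cdot,x)$. By Lemma \ref{lemcomp},
\be\label{yX}
y(\tau+x,x,z)=X(\tau,x,z)\,j_{in}^T(\tau,z),\qquad\tau\ge0 .
\ee

\begin{lem}\label{lemy}
If $0\le t\le T+x$, then $y(t,x,z)\to e_2$ as $z\to\infty$ in each half-plane $\nu\ge\kappa>0$.
\end{lem}
\begin{proof}
Choose a finite $\tau\in[0,T]$ with $\tau+x\ge t$. By \eqref{yX} and \eqref{Xbound}, $y(\tau+x,x,z)\to e_2$. For the potential $\E(\cdot,x)$, inequality \eqref{mono} gives
\[
|y(t,x,z)-j^{\tau+x}(t,z)|\le|y(\tau+x,x,z)-e_2| ,
\]
and $j^{\tau+x}(t,z)\to e_2$.
\end{proof}

The case $t=0$ says that $e^{\ii zx}v^T(x,z)\to e_2$. So we can fix $\kappa=\kappa(x,T)>0$ such that $v_2^T(x,z)\ne0$ for $\nu\ge\kappa$, and define
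\[
r(x,z)=v_1^T(x,z)/v_2^T(x,z),\qquad\nu\ge\kappa .
\]
Let $\Sigma$ be the union of the lines $\nu=\pm\kappa$. Denote by $M_+$ and $M_-$ the limits on $\Sigma$ from above and from below. The RH problem is the following.

{\it Find a $2\times2$ matrix $M(t,x,z)$ such that
\begin{itemize}
\item $M$ is analytic in each component of $\C\setminus\Sigma$ and continuous up to its boundary;\hfill$RH1$
\item $M_-=M_+J$ on $\Sigma$, where\hfill$RH2$
\[
J=\begin{pmatrix}1&-r(x,z)e^{-2\ii zt}\\0&1\end{pmatrix}\ \ (\nu=\kappa),\qquad
J=\begin{pmatrix}1&0\\-r^*(x,z^*)e^{2\ii zt}&1\end{pmatrix}\ \ (\nu=-\kappa);
\]
\item $M\to I$ as $z\to\infty$.\hfill$RH3$
\end{itemize}}

\begin{thm}\label{thmRH}
Let $n$ be any finite measure and let the data satisfy \eqref{class}. Then the mixed problem has a unique global solution. For every $x\ge0$ and every finite $t\in[0,T+x]$, the problem $RH1$--$RH3$ has a unique solution, and
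\begin{align}
F(t,x,\la)&=M(t,x,\la)\,e^{-\ii\la t\sigma_3}F_0(x,\la)e^{\ii\la t\sigma_3}\,M^{-1}(t,x,\la),\label{recF}\\
\E(t,x)&=-\lim_{\nu\to+\infty}4\nu M_{12}(t,x,-\ii\nu).\label{recE}
\end{align}
Formula \eqref{recF} holds for all real $\la$. Formula \eqref{recE} holds whenever $t>0$ and $t-x$ is a Lebesgue point of $\E_b$.
\end{thm}
\begin{proof}
The first statement is Lemma \ref{lemexist}.

\emph{Existence.} Put
\[
M=\Psi e^{\ii zt\sigma_3}\quad(|\nu|<\kappa),\qquad
M=\Psi\begin{pmatrix}1&r\\0&1\end{pmatrix}e^{\ii zt\sigma_3}\quad(\nu>\kappa),
\]
and $M(z)=\sigma_2M^*(z^*)\sigma_2$ for $\nu<-\kappa$. Conditions $RH1$ and $RH2$ follow from \eqref{sym}. By \eqref{large}, $RH3$ holds in the strip, and it holds for the first column in $\nu>\kappa$. The second column there equals $y(t,x,z)/y_2(0,x,z)$, which tends to $e_2$ by Lemma \ref{lemy}. The lower half-plane follows by symmetry.

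\emph{Uniqueness.} We have $\det M=1$. If $\tilde M$ is another solution, then $\tilde MM^{-1}$ is continuous across $\Sigma$, hence entire. It tends to $I$, so it equals $I$.

\emph{Reconstruction.} Formula \eqref{recF} is \eqref{F}. Next let $(p,q)^\top=e^{-\nu t}\Psi(t,x,\ii\nu)e_1$, which is the first column of $M(t,x,\ii\nu)$ for $\nu>\kappa$. Then $|p|\le1$ and
\[
p(t)=1-\frac12\int_0^t\E q\,ds,\qquad
4\nu q(t)=\int_0^t2\nu e^{-2\nu(t-s)}\E^*(s,x)p(s)\,ds .
\]
By dominated convergence, $p\to1$ uniformly on $[0,t]$ as $\nu\to\infty$. So $4\nu q(t)\to\E^*(t,x)$ at each Lebesgue point $t>0$ of $\E(\cdot,x)$. By Lemma \ref{lemexist} these are the points named in the theorem. It remains to note that $M_{12}(t,x,-\ii\nu)=-q^*(t)$.
\end{proof}

Since $T$ is arbitrary, the theorem covers the whole quarter plane for inputs of any growth.

\section{Final state of the medium}

In this section the input is admissible, with Jost column $j_{in}$ and spectral functions $B,A$. The other data are arbitrary. We put
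\[
v(x,z)=w(x,z)(B(z),A(z))^\top .
\]
Formulas \eqref{ydef} and \eqref{yX} remain valid with $v$ and $j_{in}$ in place of $v^T$ and $j^T_{in}$. For a bounded scalar or matrix function $\varphi$ let
\[
\PP[\varphi](z)=\frac14\int\frac{\nu\,\varphi(s)}{|s-z|^2}\,dn(s).
\]
Then $\PP[\varphi](\la+\ii\ep)\,d\la\to\frac\pi4\varphi\,dn$ vaguely as $\ep\downarrow0$. The Hermitian part of $-\ii G$ is $\PP[F]$, and that of $V$ is $-\nu\sigma_3+\PP[F]$.

\begin{lem}\label{lemweak}
For every $x$ the potential $\E(\cdot,x)$ is admissible. As $t\to\infty$, $\N(t,\cdot,\cdot)$ converges weakly in $L^2((0,L)\times\R,dx\,dn)$, for every $L$, to a function $\N_\infty$ with $|\N_\infty|\le\|F_0\|$. The Jost column $j(t,x,z)$ of $\E(\cdot,x)$ satisfies
\be\label{vd}
j(0,x,z)=\frac{e^{\ii zx}v(x,z)}{d(x,z)},\qquad
d(x,z)=\exp\Big(\frac\ii4\int_0^x\!\!\int\frac{\N_\infty(\xi,s)}{s-z}\,dn(s)\,d\xi\Big).
\ee
\end{lem}
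\begin{proof}
Fix $x$. By \eqref{yX} and \eqref{Xbound}, $|y(t,x,z)|\le e^{x\gamma(z)}$ for $t\ge x$. Since $\partial_t|y|^2=4\nu|y_1|^2$, the norm $|y|$ increases to a positive limit, and $|y_1|^2$ is integrable over $(x,\infty)\times D$ for any closed disc $D\subset\C_+$. By Montel's theorem there is a sequence of times tending to infinity along which $y\to d\,e_2$ locally uniformly in $\C_+$. Here $d=d(x,z)$ is analytic and $|d|=\lim_{t\to\infty}|y|>0$.

Let $\hat y$ be any limit point of $y(t,x,\cdot)$ as $t\to\infty$. The analytic vector $\hat y/d$ has norm $1$ everywhere, so it is constant. By \eqref{yX}, $|\hat y-e_2|\le e^{x\gamma}-1$, and the same holds for $d\,e_2$. Letting $z\to\ii\infty$ we see that $d\to1$ and that the constant is $e_2$. Thus $y\to d\,e_2$ as $t\to\infty$, and $y/d$ is a Jost column. This proves admissibility and the first formula in \eqref{vd}.

Along a characteristic, \eqref{yX} gives
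\[
\partial_\xi\log|y(\tau+\xi,\xi,z)|=u^\dag\,\PP[F(\tau+\xi,\xi,\cdot)](z)\,u,\qquad u=y/|y| .
\]
For each $\xi$, the vector $u$ tends to a unimodular multiple of $e_2$ as $\tau\to\infty$. Also $\N(\tau+\xi,\xi,\la)-\N(\tau,\xi,\la)\to0$ by Lemma \ref{lemjost}(d). Integrating in $\xi$ and using dominated convergence, we obtain
\[
\log|d(x,z)|=-\lim_{\tau\to\infty}\int_0^x\PP[\N(\tau,\xi,\cdot)](z)\,d\xi .
\]
The family $\N(\tau,\cdot,\cdot)$ is bounded by $\|F_0\|$. If $\varphi$ is the difference of two of its weak limit points, then $\PP[\int_0^x\varphi\,d\xi]=0$ for all $x$, and so $\varphi=0$. Hence the weak limit exists. The two sides of the second formula in \eqref{vd} are analytic, have the same modulus, and tend to $1$ as $z\to\ii\infty$. So they coincide.
\end{proof}

Taking norms in \eqref{vd}, we get
\be\label{logv}
\log|v(x,z)|=x\nu-\PP\Big[\int_0^x\N_\infty\,d\xi\Big](z)+\log|j(0,x,z)| .
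\ee

On the singular part of the line, the convergence of $S(t,x,\cdot)$ in measure gives no information. The next lemma takes its place. The idea is that the growth of the single solution $v$ controls the growth of the whole transition matrix, and the latter detects $\|F_0\|$.

\begin{lem}\label{lemsing}
$|\N_\infty|=\|F_0\|$ almost everywhere with respect to $dx\,dn_s$.
\end{lem}
\begin{proof}
Fix an interval $[x,x+\delta]$ and put
\[
W(z)=w(x+\delta,z)w^{-1}(x,z),\quad\Lambda(z)=\log\|W(z)\|,\quad
\vartheta(\la)=\int_x^{x+\delta}|\N_\infty(\xi,\la)|\,d\xi .
\]
The function $\Lambda$ is continuous and subharmonic in $\C_+$. Since $\det W=1$ and the Hermitian part of $V$ has norm at most $\nu+\PP[1]$,
\be\label{crude}
0\le\Lambda\le\delta(\nu+\PP[1]).
\ee

\emph{Step 1: a second bound for $\Lambda$.} Let $\xi_k=x+k\delta/K$ for $0\le k\le K$, and let $l_k=|v(\xi_k,z)|$. Let $Q_k\in SU(2)$ have first column $v(\xi_k,z)/l_k$. Then
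\[
Q_k^\dag w(\xi_k)w^{-1}(\xi_{k-1})Q_{k-1}=\begin{pmatrix}l_k/l_{k-1}&\beta_k\\0&l_{k-1}/l_k\end{pmatrix},
\qquad|\beta_k|\le e^{\delta(\nu+\PP[1])/K}.
\]
Multiplying these triangular matrices, we find
\[
\|W\|\le\frac{l_K}{l_0}+\frac{l_0}{l_K}+\sum_{k=1}^K\frac{l_K}{l_k}\,|\beta_k|\,\frac{l_0}{l_{k-1}} .
\]
Estimate each ratio by \eqref{logv}. The two ratios in the $k$-th term involve the disjoint intervals $[\xi_k,\xi_K]$ and $[\xi_0,\xi_{k-1}]$. Therefore
\be\label{fine}
\Lambda\le\log(K+2)+\delta\nu+\PP[\vartheta+\delta/K]-2\sum_{k=0}^K\log|j(0,\xi_k,z)| .
\ee

\emph{Step 2: the boundary measure of $\Lambda$.} By \eqref{crude}, the measures $\Lambda(\la+\ii\ep)\,d\la$ converge vaguely along some sequence $\ep\downarrow0$ to a measure $\mu$ with $0\le\mu\le\frac\pi4\delta\,n$. By \eqref{fine} and Lemma \ref{lemjost}(c),
\[
d\mu\le\log(K+2)\,d\la+\tfrac\pi4(\vartheta+\delta/K)\,dn .
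\]
Let $Z$ be a Borel set of Lebesgue measure zero which carries $n_s$. Restrict the last inequality to $Z$ and let $K\to\infty$. This gives
\[
d\mu\le\frac\pi4\Big(\int_x^{x+\delta}\varphi(\xi,\la)\,d\xi\Big)dn,\qquad
\varphi=\begin{cases}|\N_\infty|,&\la\in Z,\\1,&\la\notin Z.\end{cases}
\]
The subharmonic function $\Lambda(z+\ii\ep)-\delta\nu$ is bounded above in $\C_+$. So it does not exceed the Poisson integral of $\Lambda(\cdot+\ii\ep)$. By \eqref{crude}, the measure $\Lambda(\la+\ii\ep)d\la$ is at most $\delta\ep\,d\la$ plus a measure of mass $\pi\delta m/4$. Hence we may pass to the limit in the Poisson integral, and
\be\label{Lam}
\Lambda(z)\le\delta\nu+\int_x^{x+\delta}\PP[\varphi(\xi,\cdot)](z)\,d\xi .
\ee

\emph{Step 3: differentiation.} For fixed $z$ and almost every $x$ we have $W=I+\delta V(0,x,z)+o(\delta)$ as $\delta\downarrow0$. For a unit vector $u$, divide the inequality $\log|Wu|\le\Lambda$ by $\delta$ and use \eqref{Lam}. In the limit we get
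\[
\PP[u^\dag F_0(x,\cdot)u](z)\le2\nu+\PP[\varphi(x,\cdot)](z).
\]
For almost every $x$ this holds for all $u$ and all $z$ in a countable dense set, and so for all $z\in\C_+$. Letting $\nu\downarrow0$ gives $u^\dag F_0u\le\varphi$ for $n$-almost every $\la$. Now let $u$ run through a countable dense set of unit vectors. Since $F_0$ is Hermitian and traceless, we obtain $\|F_0\|\le\varphi$. On $Z$ this is $\|F_0\|\le|\N_\infty|$, and the opposite inequality is in Lemma \ref{lemweak}.
\end{proof}

\begin{thm}\label{thmfinal}
Let $n$ be any finite measure, let the data satisfy \eqref{class}, and let $\E_{in}$ be admissible, for example $\E_{in}\in L^1+L^2$. Then for every $L<\infty$
\[
e^{\ii\la t\sigma_3}F(t,x,\la)e^{-\ii\la t\sigma_3}\ \longrightarrow\
F_\infty=\begin{pmatrix}\N_\infty&\rho_\infty\\ \rho_\infty^*&-\N_\infty\end{pmatrix},\qquad t\to\infty,
\]
in $L^1((0,L)\times\R,dx\,dn)$. The limit is determined by the data as follows.
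\begin{enumerate}[\rm(i)]
\item For every $x$, vaguely as $\ep\downarrow0$,
\be\label{main}
\log|v(x,\la+\ii\ep)|\,d\la\to-\frac\pi4\Big(\int_0^x\N_\infty(\xi,\la)\,d\xi\Big)dn(\la).
\ee
\item On the singular part of the line, $\rho_\infty=0$ and $\N_\infty=\pm\|F_0\|$ almost everywhere.
\item On the absolutely continuous part, almost everywhere,
\[
F_\infty=SF_0S^\dag,\qquad S=\begin{pmatrix}a&-b\\b^*&a^*\end{pmatrix},\qquad
\begin{pmatrix}b\\a\end{pmatrix}=\frac{e^{\ii\la x}v(x,\la+\ii0)}{d(x,\la+\ii0)},
\]
with $d$ from \eqref{vd}. In particular $\N_\infty=-v^\dag F_0v/|v|^2$.
\item If $\E_{in}\in L^2$ and $\E_0\in L^2(0,x)$, then
\be\label{energy}
\int_0^\infty|\E(t,x)|^2dt=\|\E_{in}\|_{L^2}^2+\int_0^x\big(|\E_0|^2+2\langle\N_0-\N_\infty\rangle\big)\,d\xi .
\ee
\end{enumerate}
\end{thm}
\begin{proof}
Statement (i) follows from \eqref{logv} and Lemma \ref{lemjost}(c).

The matrix in the theorem equals $S(t,x,\la)F_0S^\dag(t,x,\la)$. By Lemmas \ref{lemweak} and \ref{lemjost}(b), it converges to $SF_0S^\dag$ in $L^1(n'd\la)$ for every $x$. Dominated convergence in $x$ gives the convergence on the absolutely continuous part, and (iii).

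On the singular part, Lemma \ref{lemsing} gives $|\N|\le\|F_0\|=|\N_\infty|$. Hence
\[
\int_0^L\!\!\int|\N_\infty-\N|\,dn_s\,dx=\int_0^L\!\!\int(\N_\infty-\N)\sign\N_\infty\,dn_s\,dx ,
\]
and this tends to $0$ by weak convergence. Since $|\rho|^2=\|F_0\|^2-\N^2$, we also have $\rho\to0$. This proves (ii).

Finally, $\partial_\xi|\E(\tau+\xi,\xi)|^2=2\Re(\E^*\langle\rho\rangle)=-2\langle\N_t\rangle$. Integrating in $\xi$ and $\tau$ gives, for $t\ge x$,
\[
\int_0^t|\E(s,x)|^2ds=\int_{-x}^{t-x}|\E_b|^2d\tau+2\int_0^x\langle\N_0(\xi,\cdot)-\N(t-x+\xi,\xi,\cdot)\rangle\,d\xi .
\]
Let $t\to\infty$, using Lemma \ref{lemjost}(d) to remove the shift of time. This yields (iv).
\end{proof}

The first two paragraphs of the proof of Lemma \ref{lemweak} also work in the opposite direction, with $X^{-1}$ in place of $X$. So admissibility of the input is necessary for the evolution matrices $S(t,x,\cdot)$ to converge in measure at even one point $x$.

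\section{Attenuator, amplifier and superfluorescence}\label{secappl}

We first take $\E_0=0$ and $F_0=\pm\sigma_3$, where the upper sign is the amplifier. Put
\[
(f,h)=(B,A)\ \text{ for the amplifier},\qquad(f,h)=(A,B)\ \text{ for the attenuator}.
\]

\begin{thm}\label{thmappl}
Let $\E_{in}\in L^2$ be nonzero. Write $d\mu_f=\frac\pi2x_0(\la)\,dn_s+d\mu_f^\perp$, where $\mu_f^\perp$ is singular with respect to $n_s$. Then, almost everywhere,
\be\label{front}
\N_\infty(x,\la)=\begin{cases}
\dfrac{|h|^2-|f|^2e^{\pi n'(\la)x}}{|h|^2+|f|^2e^{\pi n'(\la)x}}&\text{on the absolutely continuous part},\\[3mm]
\sign(x_0(\la)-x)&\text{on the singular part}.
\end{cases}
\ee
The energy $I(x)=\int_0^\infty|\E(t,x)|^2dt$ transmitted through the point $x$ equals
\be\label{I}
I(0)+2(1\pm1)mx+\frac4\pi\int\log\big(|f|^2+|h|^2e^{-\pi n'x}\big)d\la-4\int\min(x,x_0)\,dn_s .
\ee
As $x\to\infty$, $I(x)/x\to4m$ in the amplifier. In the attenuator,
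\be\label{SIT}
I(x)\ \downarrow\ 16\sum_k\Im z_k+\frac8\pi\mu_A^\perp(\R)+\frac8\pi\int_{\{n'=0\}}\log\frac1{|A|}\,d\la ,
\ee
where $z_k$ are the zeros of $A$ in $\C_+$, counted with multiplicity.
\end{thm}
\begin{proof}
By \eqref{trace0}, $A\not\equiv0$. If $B\equiv0$, then at $x=0$ and with $T=\infty$ the RH problem has $r=0$. Then $M=I$ and $\E_{in}=0$, which is excluded. So $B\not\equiv0$.

Let $g(z)=\frac14\int(s-z)^{-1}dn(s)$. Then $\Im g=\PP[1]$ and
\be\label{vexpl}
v(x,z)=\big(Be^{\ii x(z\mp g)},\,Ae^{-\ii x(z\mp g)}\big)^\top .
\ee
Since $\Im g(\la+\ii0)=\frac\pi4n'(\la)$ almost everywhere, the first line of \eqref{front} follows from Theorem \ref{thmfinal}(iii).

Put $h_x=he^{2\ii xg}$. Then $|h_x|\le1$, $\mu_{h_x}=\mu_h+\frac\pi2x\,n_s$, and
\[
\log|v|=x\PP[1]+\log|(f,h_x)|+O(x\nu).
\]
By \eqref{main}, the vague limit of $\log|(f,h_x)(\la+\ii\ep)|\,d\la$ is $-\frac\pi4(x+\int_0^x\N_\infty d\xi)\,dn$. We claim that the singular part of this limit is $-\min(\mu_f,\mu_{h_x})$. Indeed, by \eqref{vague} it is at least $-\mu_f$ and at least $-\mu_{h_x}$. On the other hand, by \eqref{canon}, $\log|(f,h_x)|$ is at most $\frac12\log2$ minus the Poisson integral of $\min(\mu_f,\mu_{h_x})$. This proves the claim.

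For $x=0$ the claim says that $\mu_f$ and $\mu_h$ are mutually singular. So $\min(\mu_f,\mu_{h_x})=\frac\pi2\min(x,x_0)\,n_s$, and
\[
x+\int_0^x\N_\infty\,d\xi=2\min(x,x_0)\qquad n_s\text{-almost everywhere}.
\]
This is the second line of \eqref{front}.

Inserting \eqref{front} into \eqref{energy} and using $|f|^2+|h|^2=1$ gives \eqref{I}. For $n$-almost every $\la$, the right side of \eqref{front} tends to $-1$ as $x\to\infty$. By \eqref{energy} this gives the limit for the amplifier.

For the attenuator, put $z=\ii\nu$ in \eqref{canon} with $f=A$, multiply by $-\nu$, and let $\nu\to\infty$. By \eqref{trace0}, $\alpha=0$ and the numbers $\Im z_k$ are bounded. For large $\nu$ the $k$-th term of the sum is then at most $8\Im z_k$, and it tends to $2\Im z_k$. Fatou's lemma shows that $\sum\Im z_k<\infty$. Dominated and monotone convergence now give
\[
I(0)=16\sum_k\Im z_k+\frac8\pi\mu_A(\R)-\frac8\pi\int\log|A|\,d\la .
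\]
Monotone convergence in \eqref{I} yields \eqref{SIT}.
\end{proof}

For the sharp line $n=\delta_0$, formulas \eqref{front} and \eqref{atom} give the following criterion. \emph{A nonzero pulse of finite energy leaves the amplifier inverted on $(0,x_0)$ and in the ground state on $(x_0,\infty)$, where}
\be\label{x0}
x_0=-2\limsup_{\ep\downarrow0}\ep\log|B(\ii\ep)|<\infty .
\ee
Thus the whole amplifier decays if and only if this number is $0$. That is the case, for instance, if $B$ vanishes to finite order at the origin.

The singular factors do occur. Start from the pulse $c\,\mathbf 1_{[0,1]}$ with small $c>0$. Its spectral functions $A,B$ are entire, $B(0)=\sin(c/2)\ne0$, and $|1-A|\le c^2/8$ for $\nu\ge0$ by \eqref{volt}. Send it through a sharp-line medium of length $\ell$. Here $g=-1/(4z)$, and $\N_\infty=-1$ for either sign of $F_0$. By \eqref{energy} the outgoing pulse $\E(\cdot,\ell)$ has finite energy. By \eqref{vd} and \eqref{vexpl} its spectral functions $(b,a)$ are
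\[
\big(Be^{2\ii\ell z-\ii\ell/(2z)},\,A\big)\ \text{ (attenuator)},\qquad
\big(Be^{2\ii\ell z},\,Ae^{-\ii\ell/(2z)}\big)\ \text{ (amplifier)} .
\]
Use these two pulses as new inputs. The first has $x_0=\ell$ in \eqref{x0}. It is nonzero, yet it leaves a sharp-line amplifier of length $\ell$ completely inverted. The second has no eigenvalues, but $\mu_a=\frac\pi2\ell\,\delta_0$. By \eqref{SIT}, it carries energy at least $4\ell$ through an attenuator of any length with an absolutely continuous line. So for pulses of finite energy, self-induced transparency is not due to solitons alone.

The first phenomenon also occurs in the class of pulses of \cite{LM}. The function
\[
r(z)=\exp\big(-\ii\ell/(2z)-(-\ii z)^{1/2}-(-\ii z)^{-1/2}\big)
\]
is bounded and analytic in $\C_+$, and it is a Schwartz function on $\R$. By the inverse scattering theorem \cite[Part I, Chapter II]{FT}, every Schwartz function is the reflection coefficient of a Schwartz potential on the line with no eigenvalues and no spectral singularities. The Marchenko kernel of this $r$ vanishes on the negative half-line, so the potential vanishes for $t<0$. For this pulse $B/A=r$, and \eqref{x0} gives $x_0=\ell$.

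We finish with superfluorescence, where the emission is started by the initial polarization.

\begin{thm}\label{thmsf}
Let $n=\delta_0$, $\E_0=0$, $\sup|\rho_0|<1$ and $\N_0=\sqrt{1-|\rho_0|^2}$. For every admissible input there is $x_0\in[0,\infty]$ such that $\N_\infty(x)=\sign(x_0-x)$ almost everywhere. If $\E_{in}=0$, then $x_0$ is the infimum of the essential support of $\rho_0$.
\end{thm}
\begin{proof}
Let $c=\inf\N_0>0$ and $\theta(x)=-\int_0^x\N_\infty\,d\xi$. At $z=\ii\ep$ we have $V(0,x,z)=-\ep\sigma_3+F_0/(4\ep)$. So for small $\ep$,
\[
(v^\dag\sigma_3v)_x=\Big(\frac{\N_0}{2\ep}-2\ep\Big)|v|^2\ge\frac c{4\ep}|v|^2,\qquad
\big|\partial_x\log|v|\big|\le\frac1\ep .
\]
Let $x_1<x_2<x_3$. The first inequality gives
\[
\int_{x_1}^{x_3}|v|^2dx\le\frac{4\ep}c\big(|v(x_1)|^2+|v(x_3)|^2\big),
\]
and the second gives $\int_{x_2}^{x_2+\ep}|v|^2dx\ge\ep e^{-2}|v(x_2)|^2$. Hence $|v(x_2)|\le C(|v(x_1)|+|v(x_3)|)$, with $C$ independent of $\ep$. By \eqref{logv},
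\[
|v(x,\ii\ep)|=e^{\ep x+\theta(x)/(4\ep)}|j(0,x,\ii\ep)| .
\]

Suppose that $\theta(x_2)>\max(\theta(x_1),\theta(x_3))$. Then $j(0,x_2,\ii\ep)=O(e^{-\beta/\ep})$ for some $\beta>0$. By \eqref{atom} and \eqref{canon}, both entries of $j(0,x_2,z)$ are bounded by $e^{-\beta\nu/|z|^2}$ in $\C_+$. This contradicts Lemma \ref{lemjost}(c). So $\theta$ is quasiconvex: it is nonincreasing up to some point $x_0$ and nondecreasing after it. By Lemma \ref{lemsing}, $|\theta'|=1$ almost everywhere, which proves the first statement.

Let $\E_{in}=0$. For $x<x_0$, formula \eqref{energy} gives $\int_0^x(\N_0-1)\,d\xi\ge0$, so $\rho_0=0$ almost everywhere on $(0,x)$. Conversely, if $\rho_0=0$ almost everywhere on $(0,x)$, then $\E=0$ on that strip by Lemma \ref{lemexist}. Then $\N_\infty=1$ there, and $x\le x_0$.
\end{proof}

\section{Conclusions}

The problem $RH1$--$RH3$ linearizes the mixed problem for all locally integrable fields, all initial states and all finite line shapes, and its solution reproduces the prescribed data. For every admissible input the medium has a final state, which is given by Theorem \ref{thmfinal}. For the attenuator and the amplifier, the moduli of $A$ and $B$ fix the final inversion on the absolutely continuous part of the line, and their singular inner factors fix it on the singular part. Pointwise convergence, rates of convergence, and the shape of the transmitted pulse as $x\to\infty$ are not obtained here.

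\end{document}
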